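\documentclass[aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Truncation-Free Constraints on the Leading-Twist Pion Distribution
Amplitude from Positivity of the Chiral-Current Correlator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light-cone sum rule fits of the $B\to\pi$ form factor constrain the Gegenbauer
moments $a_2^\pi$ and $a_4^\pi$ of the pion distribution amplitude $\phi_\pi$
after the higher moments have been set to zero. We derive constraints that hold
whatever the higher moments are. We assume the soft-pion theorem, Regge
behaviour, positivity of the valence overlap (as in chiral large-$N_c$ QCD at
leading-logarithmic accuracy) and $\phi_\pi\ge0$. The main result is
$a_4^\pi\ge\frac{11}{420}[20(a_2^\pi)^2+28a_2^\pi-7]$ for $a_2^\pi\le0.32$. A
second inequality bounds $a_4^\pi$ from above through $\phi_\pi(1/2)$. With the
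lattice value of $a_2^\pi$ we find $a_4^\pi(1\,{\rm GeV})\ge-0.052(24)$, where
the chiral-current fit allowed values down to $-0.28$. At $2$~GeV we find
$\phi_\pi(1/2)\ge1.174(13)$, or $\phi_\pi(1/2)\ge1.250(26)$ if the lattice
$a_4^\pi$ is also used. At $95\%$ confidence both are stronger than the lower
limit from the latest direct lattice value, $1.265(91)$. Our window for
$a_4^\pi$ is still wider than the error quoted in that lattice calculation.
\end{abstract}

\maketitle

Hard exclusive reactions with a pion depend on its leading-twist distribution
amplitude (DA), which has the conformal expansion
\begin{equation}\label{conformal}
\phi_\pi(x,\mu)=6x\bar x\Big[1+\sum_{n\ge1}a^\pi_{2n}(\mu)\,
C^{3/2}_{2n}(\xi)\Big],\qquad \bar x=1-x,\quad \xi=2x-1 .
\end{equation}
The early debate was between the asymptotic shape \cite{lb} and that of
Chernyak and Zhitnitsky (CZ) \cite{cz}. The second moment is now known from
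local operators on the lattice: $a_2^\pi(2\,{\rm GeV})=0.116^{+0.019}_{-0.020}$
\cite{rqcd} and $0.134(20)$ \cite{lpc}. The fourth moment is harder. Sum rules
with nonlocal condensates make it negative \cite{bms}, and fits to the pion
electromagnetic form factor make it positive \cite{ckr}. Both choices remain in
use, and they give well separated predictions for the photon--pion form factor
\cite{n3lo}. Short-distance expansions on the lattice give
$\langle\xi^4\rangle=0.124(11)(20)$ \cite{gao} and, in quenched QCD with a
heavy pion, $0.039(28)(11)$ \cite{hope}. These errors amount to $0.2$--$0.3$ in
$a_4^\pi$. The most precise lattice result is the large-momentum calculation of
the Lattice Parton Collaboration (LPC) \cite{lpc},
\begin{equation}\label{lpcvalues}
a_4^\pi(2\,{\rm GeV})=0.058(29),\qquad
\phi_\pi(1/2,2\,{\rm GeV})=1.265(91).
\end{equation}
There $a_4^\pi$ is an integral over all $x$, including the regions $x<0.1$ and
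$x>0.9$ in which power corrections limit the method.

The decay $B\to\pi\ell\nu$ gives access to the same moments through light-cone
sum rules (LCSR). Ball and Zwicky fitted its spectrum with the conventional sum
rule \cite{bz}. Wu \cite{wu} used a chiral current \cite{chiral}, which removes
the twist-3 terms, and obtained at $1\sigma$
\begin{equation}\label{wu}
a^\pi_2(1\,{\rm GeV})=0.17^{+0.15}_{-0.17},\qquad
a^\pi_4(1\,{\rm GeV})=-0.06^{+0.20}_{-0.22}.
\end{equation}
Both fits drop all moments beyond $a_4^\pi$. The only published relation
between $a_2^\pi$ and $a_4^\pi$ known to us that needs no such ansatz is the
elementary consequence of $\phi_\pi\ge0$,
\begin{equation}\label{hausdorff}
\langle\xi^2\rangle^2\le\langle\xi^4\rangle\le\langle\xi^2\rangle .
\end{equation}
For $a_2^\pi=0.125$ it allows $-0.53\le a_4^\pi\le1.24$. In this letter we
derive much stronger relations that are also free of any truncation. We first
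show that the twist-2 term of the chiral-current correlator is a positive
kernel. We then combine this property with $\phi_\pi\ge0$.

We suppress the common scale $\mu$, and take $\phi_\pi$ to be symmetric,
normalized and continuous on $[0,1]$. The correlator behind Eq.~(\ref{wu}) is
\begin{equation}
i\!\int\! d^4y\,e^{iq\cdot y}\langle\pi(p)|T\{\bar u\gamma_\mu(1+\gamma_5)b(y),
\,\bar b\,i(1+\gamma_5)d(0)\}|0\rangle=\Pi\,p_\mu+\widetilde\Pi\,q_\mu .
\end{equation}
Let $p^2=0$, $t_1=m_b^2-q^2>0$, $t_2=m_b^2-(p+q)^2>0$ and
$e^{2\lambda}=t_1/t_2$. The tree-level twist-2 term of $\Pi$ is proportional to
$\int dx\,\phi_\pi/(\bar xt_1+xt_2)=C(\lambda)/\sqrt{t_1t_2}$, where
\begin{equation}\label{C}
C(\lambda)=\int_0^1\frac{dx\,\phi_\pi(x)}{\bar x\,e^{\lambda}+x\,e^{-\lambda}}
=\frac12\int_{-\infty}^{\infty}\frac{dz\,\Phi(z)}{\cosh(\lambda-z)},
\qquad \xi=\tanh z,\quad \Phi(z)=\frac{\phi_\pi(x)}{\cosh z}.
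\end{equation}

To study $C$ we use the isovector generalized parton distribution (GPD) of the
$\pi^+$, $H(y,\eta)=H^u(y,\eta)+H^u(-y,\eta)$, with skewness $\eta$, at zero
momentum transfer and $m_\pi=0$. Its forward limit is $u-\bar u$, so
$\int_0^1dy\,H(y,0)=1$. There are four physical inputs.
\begin{enumerate}
\item[(i)] The soft-pion theorem \cite{polyakov}:
$H(y,1)=\phi_\pi\big((1+y)/2\big)$.

\item[(ii)] The double-distribution representation \cite{dd}:
\[
H(y,\eta)=\int_{|\alpha|+|\beta|\le1}d\beta\,d\alpha\;
\delta(y-\beta-\eta\alpha)\,F(\beta,\alpha),
\]
with $F$ integrable and even in each variable. This channel is odd under charge
conjugation and has no $D$-term \cite{pw}. A term proportional to
$\delta(\beta)$, which is added in some models \cite{chouika}, would act as an
exchange of fixed spin one. We assume instead Regge behaviour with intercept
below one, as for $\rho$ exchange.

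\item[(iii)] Valence positivity: for $y>|\eta|$,
\[
K(x_1,x_2)=H(y,\eta),\qquad x_{1,2}=\frac{y\pm\eta}{1\pm\eta},
\]
is a continuous positive semidefinite kernel on $(0,1)^2$. The quark and
antiquark GPDs each have this property, because each is a scalar product of the
states left after a parton is removed from the initial and from the final pion
\cite{overlap,pobylitsa}. This is a leading-logarithmic statement, and one-loop
evolution to higher scales preserves it \cite{pobylitsa}. Our $H$ is the
difference of the two GPDs. It inherits the property as $N_c\to\infty$, where
the $\pi^+$ contains no $\bar u$. For $N_c=3$ this is an assumption.

\item[(iv)] $\phi_\pi(x)\ge0$, as in Eq.~(\ref{hausdorff}).
\end{enumerate}
Inputs (i)--(iii) are partonic counterparts of those used in the large-$N_c$
pion bootstrap \cite{bootstrap}. No further approximation enters the
inequalities below.

We begin by showing that (i)--(iii) make $C$ a positive-definite function. Put
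$2x_i-1=\tanh z_i$ and define
\begin{equation}
\rho(z_1,z_2)=\frac{K(x_1,x_2)}{2\cosh z_1\cosh z_2},\qquad
S(\lambda)=\int dz\;\rho\Big(z+\frac\lambda2,\,z-\frac\lambda2\Big).
\end{equation}
By (iii), $\rho$ is a positive kernel with trace $\int_0^1dx\,K(x,x)=1$. The
integral $S$ therefore converges by the Cauchy--Schwarz inequality. For any
complex $c_j$ and real $\lambda_j$,
\begin{equation}\label{pd}
\sum_{j,l}c_jc_l^*\,S(\lambda_j-\lambda_l)
=\int dz\sum_{j,l}c_jc_l^*\,\rho(z+\lambda_j,z+\lambda_l)\ge0 .
\end{equation}
Since $e^{2z_{1,2}}=(y\pm\eta)/(1-y)$, fixing $z_1-z_2=\lambda$ selects the
line $\eta=\omega y$ with $\omega=\tanh\lambda$. On this line
\[
dz=\frac{dy}{2y(1-y)},\qquad
\frac1{2\cosh z_1\cosh z_2}=\frac{2y(1-y)\sqrt{1-\omega^2}}{1-\omega^2y^2}.
\]
The delta function in (ii) sets $y=\beta/(1-\omega\alpha)$, which lies between
$0$ and $1$ exactly when $\beta>0$. Hence
\begin{align}
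\frac{S(\lambda)}{\sqrt{1-\omega^2}}
&=\int_0^1dy\,\frac{H(y,\omega y)}{1-\omega^2y^2}
=\int_{\beta>0}d\beta\,d\alpha\,
\frac{(1-\omega\alpha)\,F(\beta,\alpha)}{(1-\omega\alpha)^2-\omega^2\beta^2}
\nonumber\\
&=\frac12\int d\beta\,d\alpha\,\frac{F(\beta,\alpha)}{1-\omega(\alpha+\beta)}
=\frac12\int_{-1}^1dy\,\frac{H(y,1)}{1-\omega y}
=\int_0^1\frac{dx\,\phi_\pi(x)}{1-\omega\xi}. \label{sumrule}
\end{align}
The third equality uses partial fractions and the evenness of $F$ in $\beta$,
and the last one uses (i). Sum rules along lines of fixed $\eta/y$ are known
from GPD dispersion relations \cite{kmp}; Eq.~(\ref{sumrule}) is of that type,
taken at the soft-pion point. Because
$(1-\omega\xi)/\sqrt{1-\omega^2}=\bar xe^\lambda+xe^{-\lambda}$, it says that
$S=C$. As a check, $H=1$ and $\phi_\pi=1$ give $\lambda/\sinh\lambda$ for both.

By Eq.~(\ref{pd}) and Bochner's theorem, the Fourier transform of $C$ is
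non-negative. Eq.~(\ref{C}) is a convolution and
$\int dz\,\sech z\cos kz=\pi\sech(\pi k/2)$, so
\begin{equation}\label{w}
w(k)\equiv\int\frac{d\lambda}{2\pi}\,C(\lambda)\cos k\lambda
=\frac{W(k)}{4\cosh(\pi k/2)}\ge0,\qquad W(k)=\int dz\,\Phi(z)\cos kz .
\end{equation}
Since $C(0)=1$, $w$ is a probability density on the real line. It falls
exponentially because $W$ is bounded. We write $s=k^2$ and
$m_n=\langle s^n\rangle_w$.

The first Gegenbauer moments are linear in the $m_n$. The identity
$(n^2-\partial_z^2)\sech^nz=n(n+1)\sech^{n+2}z$ shows that going from
$\sech^nz$ to $\sech^{n+2}z$ multiplies the Fourier transform by
$(n^2+s)/[n(n+1)]$. Parseval's formula, applied to
$\langle(1-\xi^2)^j\rangle=\frac12\int dz\,\Phi\,\sech^{2j+1}z$, then gives
\[
\langle1-\xi^2\rangle=\frac{1+m_1}{2},\qquad
\langle(1-\xi^2)^2\rangle=\frac{9+10m_1+m_2}{24}.
\]
With $a_2^\pi=\frac7{12}(5\langle\xi^2\rangle-1)$ and
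$a_4^\pi=\frac{11}{24}(21\langle\xi^4\rangle-14\langle\xi^2\rangle+1)$, this
becomes
\begin{equation}\label{dict}
m_1=\frac35-\frac{24}{35}\,a_2^\pi,\qquad
a_4^\pi=\frac{11}{192}\,\big(15-42\,m_1+7\,m_2\big).
\end{equation}
For the asymptotic DA one has $w\propto(1+k^2)\sech^2(\pi k/2)$, $m_1=3/5$ and
$m_2=51/35$, and both Gegenbauer moments vanish as they should.

A lower bound on $a_4^\pi$ is thus a lower bound on the kurtosis $m_2/m_1^2$ of
$w$. Every probability density has $m_2\ge m_1^2$. Much more follows from (iv),
since $\Phi$ and its Fourier transform are then both non-negative. We claim
that
\begin{equation}\label{linear}
m_2\ge10\,k_1^2\,m_1-9\,k_1^4\qquad\text{for every }k_1\ge1.44/\pi .
\end{equation}
The proof uses an auxiliary function, in the manner of the linear-programming
bounds of Delsarte and of Cohn and Elkies \cite{lp}. Moment inequalities for
positive-definite densities, without the weight $\sech(\pi k/2)$, were studied
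in Ref.~\cite{dreier}.

Let $r=|k|/k_1$ and $b=\pi k_1/2\ge0.72$, and define
\begin{equation}\label{aux}
P=(1-r^2)\Big(1-\frac{r^2}9\Big),\qquad
D(r)=\cosh(br)\,e^{-Ar^2},\qquad T=D(r)\cos\frac{\pi r}2 ,
\end{equation}
where
\[
e^{8A}=\frac{\cosh3b}{3\cosh b}=\frac{2\cosh2b-1}{3}>1 .
\]
This choice makes $D(3)=3D(1)$. The factor $\cosh(br)$ cancels the denominator
in Eq.~(\ref{w}), and the remaining $k$ integral is Gaussian. By (iv),
\begin{equation}\label{Tpos}
\langle T\rangle_w=\frac{k_1}4\sqrt{\frac\pi A}\int dz\,\Phi(z)\,
\exp\Big[-\frac{(k_1z-\pi/2)^2}{4A}\Big]\ge0 .
\end{equation}
Eq.~(\ref{linear}) is the statement $\langle P\rangle_w\ge0$. As $w\ge0$, it
follows from Eq.~(\ref{Tpos}) once we have shown that
\begin{equation}\label{major}
T\le E_1P\quad\text{for all }r\ge0,\qquad E_1=\frac{9\pi}{32}\,D(1).
\end{equation}

Consider first $r<5$. The product formulas for $\cos$ and $\cosh$ give $T=PE$
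with
\[
E=e^{-Ar^2}\prod_{j\ge0}\Big(1+\frac{b^2r^2}{(j+\frac12)^2\pi^2}\Big)
\prod_{j\ge2}\Big(1-\frac{r^2}{(2j+1)^2}\Big).
\]
Every factor is positive and log-concave in $r^2$ on this range, and so is $E$.
The ratio $\cos(\pi r/2)/P$ tends to $9\pi/32$ at $r=1$ and to $3\pi/32$ at
$r=3$. Hence $E=E_1$ at both points. Log-concavity gives $E\ge E_1$ for
$1\le r\le3$, where $P\le0$. It gives $E\le E_1$ on the rest of the range,
where $P\ge0$. Therefore $P\,(E-E_1)\le0$, which is Eq.~(\ref{major}).

For $r\ge5$ we use $T\le D$, so it is enough to show that
\begin{equation}\label{tail}
\frac{D(r)}{D(1)}\le\frac{\pi}{32}\,(r^2-1)(r^2-9).
\end{equation}
With $\ell(v)=\ln\cosh(b\sqrt v)$,
\[
\ln\frac{D(r)}{D(1)}=\ell(r^2)-\ell(1)-\frac{r^2-1}{8}\,
\big[\ell(9)-\ell(1)-\ln3\big].
\]
The function
$b\,\partial_b\ell=\sum_{j\ge0}2b^2v/[b^2v+(j+\frac12)^2\pi^2]$ is concave in
$v$. For $v\ge9$ it lies below the straight line through its values at $v=1$
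and $v=9$. So $D(r)/D(1)$ decreases with $b$, and only $b=0.72$ has to be
checked. There $A=0.01774\ldots$, and $\cosh(br)/\cosh b\le e^{b(r-1)}$. The
right side of Eq.~(\ref{tail}) is at least $0.06\,r^4$ for $r\ge5$. It is thus
sufficient that
\[
\chi(r)=\ln(0.06\,r^4)-0.72\,(r-1)+0.0177\,(r^2-1)\ge0 .
\]
This holds because $\chi(5)>1$ and
$\chi'(r)=4/r+0.0354\,r-0.72\ge2\sqrt{0.1416}-0.72>0$. This completes the proof
of Eqs.~(\ref{major}) and (\ref{linear}).

The best choice in Eq.~(\ref{linear}) is $k_1^2=5m_1/9$. It is admissible for
$a_2^\pi\le0.32$, since then $m_1>0.38$ and $b>0.72$. It gives
$m_2\ge\frac{25}9m_1^2$, and Eq.~(\ref{dict}) turns this into our main result,
\begin{equation}\label{main}
a_4^\pi\ \ge\ \frac{11}{420}\Big[20\,(a_2^\pi)^2+28\,a_2^\pi-7\Big],
\qquad a_2^\pi\le0.32 .
\end{equation}
Eq.~(\ref{linear}) holds for any $m_1$, so for $a_2^\pi>0.32$ the tangent to
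this parabola at $0.32$ is a lower bound. In particular $a_4^\pi$ must be
positive whenever $a_2^\pi\ge0.22$. Near the endpoints the proof uses the sign
of $\phi_\pi$, but not its shape.

The midpoint of the DA bounds $a_4^\pi$ from the other side, and (iv) is not
needed for this. As $\Phi$ is continuous and integrable and $W\ge0$, Fourier
inversion holds at $z=0$:
\[
\frac\pi2\,\phi_\pi(1/2)=\Big\langle\cosh\frac{\pi k}2\Big\rangle_w
=1+\langle s\,g(s)\rangle_w,\qquad g(s)=\frac{\cosh(\pi\sqrt s/2)-1}{s}.
\]
The Taylor coefficients of $g$ are positive, so $g$ is increasing and convex
for $s\ge0$. Jensen's inequality for the probability density $s\,w/m_1$ gives
\begin{equation}\label{mid}
\phi_\pi(1/2)\ \ge\ \frac2\pi\Big[1+m_1\,g\Big(\frac{m_2}{m_1}\Big)\Big].
\end{equation}
Solving for $m_2$, we can write this as
\begin{equation}\label{upper}
a_4^\pi\le\frac{11}{192}\,\big(15-42\,m_1+7\,m_1s_*\big),\qquad
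g(s_*)=\frac{\pi\phi_\pi(1/2)-2}{2\,m_1}.
\end{equation}
Inserting $m_2\ge\frac{25}9m_1^2$ into Eq.~(\ref{mid}) instead bounds the
midpoint by $a_2^\pi$ alone:
\begin{equation}\label{mid2}
\phi_\pi(1/2)\ \ge\ \frac{2}{25\pi}\Big[16+9\cosh\frac{5\pi\sqrt{m_1}}6\Big],
\qquad a_2^\pi\le0.32 .
\end{equation}
For example, $\phi_\pi(1/2)\le1.29$ implies $a_2^\pi\ge0$, a condition that was
imposed as an input in Ref.~\cite{wu}.

Before turning to numbers, we specialize to the two-parameter DA of
Ref.~\cite{wu}. With $\sigma=\sech^2z$ one has $C_2^{3/2}=6-\frac{15}2\sigma$
and $C_4^{3/2}=\frac{15}8(8-28\sigma+21\sigma^2)$. The recursion used above
gives
\[
W(k)\propto\frac{1+s}{\cosh(\pi k/2)}
\Big[1+a_2^\pi\,\frac{3-5s}8+a_4^\pi\,\frac{15-42s+7s^2}{64}\Big].
\]
Positivity at large $s$ requires $a_4^\pi\ge0$. For $a_2^\pi\ge0$ and
$a_4^\pi>0$ the minimum of the bracket lies at positive $s$, so its
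discriminant must not be positive. Thus, for $a_2^\pi\ge0$, the condition
$W\ge0$ is the ellipse
\begin{equation}\label{ellipse}
4\,(a_2^\pi)^2+21\,(a_2^\pi+a_4^\pi)^2\le28\,a_4^\pi .
\end{equation}
Within this ansatz the interval $[-0.28,0.14]$ of Eq.~(\ref{wu}) shrinks to
$0\le a_4^\pi\le0.14$, and $a_2^\pi\le0.28$. Small higher moments can relax
Eq.~(\ref{ellipse}), because it is sensitive to large $k$. They cannot relax
Eqs.~(\ref{main})--(\ref{mid2}), and we use only those from here on.

\begin{table}
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Determination & $\mu$ (GeV) & $a_2^\pi$ & $a_4^\pi$ &
Lower bound & Allowed\\
\hline\hline
$B\to\pi$, chiral current \cite{wu} & 1 & $0.17$ & $-0.06$ & $-0.044$ & no\\
Nonlocal condensates \cite{bms,n3lo} & 1 & $0.203$ & $-0.143$ & $-0.013$ & no\\
Pion form factor \cite{ckr,n3lo} & 1 & $0.269$ & $0.185$ & $0.052$ & yes\\
CZ shape \cite{cz} & -- & $2/3$ & $0$ & $0.475$ & no\\
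Lattice, large momentum \cite{lpc} & 2 & $0.161$ & $0.058$ & $-0.052$ & yes\\
Functional QCD \cite{frg} & 2 & $0.195$ & $0.083$ & $-0.020$ & yes\\
\hline
\end{tabular}
\caption{Published central values compared with the lower bound (\ref{main}) on
$a_4^\pi$ (its tangent for CZ). The last column refers to the central values,
not to the full error ranges. The last row is converted from
$\langle\xi^2\rangle=0.267$ and $\langle\xi^4\rangle=0.139$.}
\label{tab}
\end{table}

Table~\ref{tab} tests several determinations. The best fit in Eq.~(\ref{wu}),
the central nonlocal-condensate values and the CZ moments violate the bound. No
choice of $a_6^\pi,a_8^\pi,\dots$ can reconcile them with (i)--(iv). The
large-momentum lattice result and the functional QCD result, both obtained at
$N_c=3$ with physical quark masses, satisfy it.

We now insert lattice inputs. All numbers follow by direct substitution, with
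errors propagated linearly and treated as uncorrelated. At the scale of
Eq.~(\ref{wu}), the lattice value $a_2^\pi(1\,{\rm GeV})=0.161^{+0.026}_{-0.027}$
quoted in Ref.~\cite{n3lo} gives
\begin{equation}\label{res1}
a_4^\pi(1\,{\rm GeV})\ge-0.052(24).
\end{equation}
At $2$~GeV, where (iii) is safer, the two local-operator results
\cite{rqcd,lpc} average to $a_2^\pi=0.125(14)$, so that $m_1=0.514(10)$. The
midpoint in Eq.~(\ref{lpcvalues}) corresponds to $s_*=2.24$.
Eqs.~(\ref{main}) and (\ref{upper}) then give
\begin{equation}\label{res2}
-0.083(12)\le a_4^\pi(2\,{\rm GeV})\le0.08(16).
\end{equation}
This replaces the range $[-0.53,1.24]$ from Eq.~(\ref{hausdorff}). Apart from a
local matrix element, the only numerical input is the DA at $x=1/2$, where the
large-momentum expansion is most reliable. For the midpoint itself,
Eqs.~(\ref{mid2}) and (\ref{mid}) give
\begin{equation}\label{res3}
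\phi_\pi(1/2,2\,{\rm GeV})\ge
\begin{cases}
1.174(13) & \text{from }a_2^\pi=0.125(14)\text{ alone},\\
1.250(26) & \text{with }a_4^\pi=0.058(29)\text{ as well}.
\end{cases}
\end{equation}
The one-sided $95\%$ lower limits are $1.15$ and $1.21$, compared with $1.12$
from the direct value in Eq.~(\ref{lpcvalues}). This quantity fixes the leading
twist-2 term in the sum rules for the $B^*B\pi$ and $D^*D\pi$ couplings
\cite{bbkr}.

These results have three limitations. First, they are conditional on
(i)--(iv). The quoted errors come from the lattice inputs and do not include
corrections in $m_\pi^2$, $1/N_c$ or $\alpha_s$, which we have not computed.
Second, we do not improve on the lattice value of $a_2^\pi$, and the window
(\ref{res2}) is wider than the LPC error on $a_4^\pi$. It checks that value
without using the computed shape in the endpoint regions. Third, we do not
claim that the constant $25/9$ is optimal. The room for improvement is limited,
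however. A DA proportional to $(x\bar x)^c$ with $c\ge0$ has
$W\propto|\Gamma(c+\frac12+\frac{ik}2)|^2>0$ and
$\langle\xi^4\rangle=3\langle\xi^2\rangle^2/(1+2\langle\xi^2\rangle)$. At
$a_2^\pi=0.125$ it has $a_4^\pi=0.046$, which no lower bound based on
$\Phi\ge0$ and $W\ge0$ can exceed.

In summary, under inputs (i)--(iv) the function $\phi_\pi/\cosh z$ and its
Fourier transform are both non-negative. This yields the lower bound
(\ref{main}) and the upper bound (\ref{upper}) on $a_4^\pi$, with no truncation
of the conformal expansion and no use of quark--hadron duality. The lower limit
on $a_4^\pi(1\,{\rm GeV})$ rises from $-0.28$ in the chiral-current fit to
$-0.052(24)$, and the lower limit on $\phi_\pi(1/2)$ becomes stronger than that
of the latest direct lattice calculation. The inequalities are explicit and can
be imposed in future fits to $B\to\pi$, photon--pion and lattice data.

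\end{document}
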